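\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{exams}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Typical zero-free subsets of $\zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\zp$ is zero-free when none of its non-empty subsets has sum zero. We count the zero-free sets with $k$ elements, and describe almost all of them, for $k$ as small as $(1+\eps)\log_2p$. This threshold is sharp. When $k/(\log p)^2\to\infty$ and $k=o(\sqrt p)$, their number is asymptotic to $6\pi^{-2}(p/k)^2\log(p/k^2)$ times the number of sets of $k$ positive integers with sum less than $p$. We also obtain an asymptotic formula for the total number of zero-free sets, which was previously known only on the logarithmic scale.
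\end{abstract}

\bigskip

Let $p$ be a prime. A set, or a finite sequence, of elements of $\zp$ is called \emph{zero-free} if no non-empty selection of its terms adds up to $0$.

Erd\H os and Heilbronn \cite{EH} asked how large a zero-free set can be. The exact answer was found for large $p$ by Deshouillers and Prakash \cite{DP} and by Nguyen, Szemer\'edi and Vu \cite{NSV}, and for every $p$ by Balandraud \cite{Bal}. The bound $\sqrt{2n}$ has recently been extended to all abelian groups of large order $n$, see Liu \cite{Liu} and Han and Zhong \cite{HZ}.

The papers \cite{Des,DP,NSV,NV} support a general principle: a set is zero-free because one of its dilates consists of small integers, nearly all of them positive. They establish it for sets whose cardinality is not much less than $\sqrt p$. Our purpose is to find how far this principle extends for typical zero-free sets, and to count these sets. We first recall what is known.

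\begin{notat}
For $a\in\zp$, let $\bar a$ be its representative in $(-p/2,p/2)$ and put $|a|_p=|\bar a|$. We call $a$ \emph{negative} if $\bar a<0$. For $\A\subset\zp$ we write $d\cdot\A=\{da:a\in\A\}$ and
\[
\|\A\|=\sum_{a\in\A}|a|_p,\qquad \|\A\|_-=\sum_{a\in\A,\ \bar a<0}|a|_p .
\]
The number of zero-free subsets of $\zp$ is $Z(p)$, and $Z_k(p)$ of them have $k$ elements. For a set $\B$ of positive integers, $\sigma(\B)$ is its sum and $r_\B(n)$ is the number of its subsets with sum $n$, the empty set included. We denote by $\Omega_k(P)$ the family of sets of $k$ positive integers with sum less than $P$, and by $Q_k(P)$ its cardinality. Throughout,
\[
h=p/k^2,\qquad L=\log(2+h).
\]
``Almost all'' means all but a proportion tending to $0$ as $p\to\infty$.
\end{notat}

\begin{exams}\label{exam}
(\textit{i}) Every dilate of a member of $\Omega_k(p)$ is zero-free. This gives at most $pQ_k(p)$ sets.

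(\textit{ii}) When $k\le(1-\eps)\log_2p$, almost every set of $k$ residues is zero-free, because the expected number of its non-empty subsets with sum $0$ is less than $2^k/p$.
\end{exams}

Deshouillers \cite{Des} proved that a zero-free set with more than $c\sqrt p$ elements, where $c>1$, has a dilate with $\|d\cdot\A\|\le p+O(p^{3/4}\log p)$ and $\|d\cdot\A\|_-=O(p^{3/4}\log p)$. Sharper error terms, for cardinalities close to the maximum, are given in \cite{NSV,DP}. For smaller sets one has part (i) of the next statement, due to Nguyen and Vu \cite{NV}. Part (ii) is due to Szemer\'edi and Vu \cite{SV}.

\begin{thm}\label{known}
\textup{(i)} After the removal of $O(p^{6/13}\log^2p)$ elements, every zero-free subset of $\zp$ is of the type in Example~\ref{exam}\,(i).

\textup{(ii)} We have $\log Z(p)\sim\pi\sqrt{p/3}$.
\end{thm}

Part (i) gives no information when $k\le p^{6/13}$, and part (ii) leaves a factor $e^{o(\sqrt p)}$ undetermined. Zero-free $k$-tuples were counted by Chebolu and Sissokho \cite{CS} when $k$ is fixed or $k>p/2$. For sum-free sets of integers, the corresponding questions are the Cameron--Erd\H os conjecture \cite{Gr,Sap} and its refinement to sets of given size \cite{ABMS}.

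Our main result is an asymptotic formula. It shows that Example~\ref{exam}\,(i) accounts for a vanishing proportion of the zero-free sets with $o(\sqrt p)$ elements, and it identifies the sets that dominate.

\begin{thm}\label{main}
Suppose that $k/(\log p)^2\to\infty$ and $k/\sqrt p\to0$. Then
\begin{equation}\label{formula}
Z_k(p)\sim\frac6{\pi^2}\,\frac{p^2}{k^2}\,\log\Big(\frac p{k^2}\Big)\,Q_k(p).
\end{equation}
Moreover, for almost all zero-free sets $\A$ with $k$ elements, there is exactly one $d\ne0$ such that
\begin{enumerate}
\item $\|d\cdot\A\|<p$,
\item $d\cdot\A$ has $\big(6\pi^{-2}\log2+o(1)\big)L$ negative elements,
\item $\|d\cdot\A\|_-=\big(3\pi^{-2}+o(1)\big)hL^2$.
\end{enumerate}
\end{thm}

If in addition $k=o(p^{1/3})$, then $Q_k(p)\sim p^k/k!^2$. A random set of $k$ residues is then zero-free with probability
\[
\Big(\frac6{\pi^2}+o(1)\Big)\frac{p^2\log(p/k^2)}{k^2\,k!}.
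\]

The next theorem determines where the structure first appears. It concerns the range
\begin{equation}\label{range}
(1+\eps)\log_2p\le k\le(1-\eps)\sqrt{2p}.
\end{equation}
Sets with $(1-o(1))\sqrt{2p}$ elements are described in \cite{DP}.

\begin{thm}\label{structure}
For every $\eps>0$ there are $C,c>0$ such that the following holds when $p$ is large and $k$ satisfies \eqref{range}.
\begin{enumerate}
\item We have $Q_k(p)\le Z_k(p)\le p^CQ_k(p)$.
\item For each $t\ge CL$, all but a proportion $e^{-c\min(t,k)}$ of the zero-free sets $\A$ with $k$ elements admit $d\neq0$ with
\[
\|d\cdot\A\|\le p+2t^2h\qquad\text{and}\qquad\|d\cdot\A\|_-\le t^2h .
\]
\end{enumerate}
Both statements fail when $k\sim\log_2p$. In that case $Z_k(p)/Q_k(p)$ grows faster than any power of $p$, and $\min_{d\ne0}\|d\cdot\A\|/p\to\infty$ for almost all zero-free sets $\A$ with $k$ elements.
\end{thm}

By Theorem~\ref{main}, the resulting bound $O(hL^2)$ for the negative part has the correct order. We do not obtain an asymptotic formula for $Z_k(p)$ when $k=O(\log^2p)$, nor for an individual $k$ of order $\sqrt p$. We do obtain one for the sum over all $k$.

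\begin{thm}\label{total}
Let $\mathcal R$ contain each positive integer independently with probability $1/2$, and put $\kappa=\sum_{n\ge0}\PP(r_{\mathcal R}(n)=1)$. Then $\kappa$ is finite and
\[
Z(p)\sim\kappa\,\frac{3^{1/4}}{2\pi}\,p^{3/4}\exp\big(\pi\sqrt{p/3}\big).
\]
\end{thm}

The first five terms of the series for $\kappa$ are $1,\frac12,\frac12,\frac12,\frac12$. All three theorems start from the following proposition.

\begin{prop}\label{mainprop}
Given $\eps,\eta,K>0$, there is $C$ with the following property. Let $p$ be large and $(1+\eps)\log_2p\le k<p$. For all but at most $(p/(Kk))^k$ of the zero-free sequences $(x_1,\dots,x_k)$ in $\zp$, there are $d\ne0$ and a set $I_0$ of at most $C$ indices such that
\[
\sum_{i\notin I_0}|dx_i|_p\le(1+\eta)\,\frac{k}{k-\log_2p}\;p .
\]
\end{prop}

\begin{rem}
Proposition~\ref{mainprop} moves the problem to the integers. There, the zero-free ways of giving signs to a set $\B$ with $\sigma(\B)<p$ correspond to the integers $n$ with $r_\B(n)=1$. For a random $\B\in\Omega_k(p)$, the subset sums pass from sparse to dense near $3\pi^{-2}hL^2$, in a window whose width has order $hL$. In this window $r_\B(n)$ is asymptotically a Poisson variable, and this produces the constant in \eqref{formula}.

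Several tools are borrowed. The function $\lambda_S$ of Section~1 and its subadditivity come from Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol}. Lemma~\ref{signs} rests on the classical fact that changing signs translates the subset sums. Lemma~\ref{fill} is a discrete form of an argument of Lueker \cite{Lu}; intervals in the subset sums of random sets also appear in the work of Conlon, Fox and Pham \cite{CFP}. The local limit theorem in Lemma~\ref{front} follows the method of Stone \cite{St}. Poisson laws for subset sums were found in other models by Erd\H os and Hall \cite{EHa} and by Borgs, Chayes and Pittel \cite{BCP}.
\end{rem}

The letters $c$ and $C$ denote positive constants which may change from line to line. They, and the implied constants, may depend on $\eps$, and in Section~1 also on $\eta$ and $K$. We assume $\eps\le1/10$. The length of an interval of integers is its cardinality.

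\section{Proof of Proposition~\ref{mainprop}}

Let $x_1,\dots,x_k$ be independent and uniform in $\zp$, and fix $\alpha>0$ small in terms of $\eps$ and $\eta$. For $J\subset\{1,\dots,k\}$, let $S_J$ be the set of subset sums of $(x_i)_{i\in J}$, including $0$, and put $s_J=|S_J|/p$. Put
\[
j_0=\lceil\log_2p+2\alpha k\rceil,\qquad j_1=\lfloor(1-\alpha)k\rfloor,\qquad C_0=3/\alpha,\qquad\gamma=1/(8C_0).
\]
For $S\subset\zp$ let $\lambda_S(x)=|(S+x)\setminus S|$. This function is even and subadditive. It is unchanged when $S$ is replaced by its complement, and it satisfies
\begin{equation}\label{lambdasum}
\sum_{x\in\zp}\big(|S|-\lambda_S(x)\big)=|S|^2 .
\end{equation}
The first two lemmas describe the sequences that we discard.

\begin{lem}\label{density}
The probability that $(x_i)$ is zero-free, and that $\min(s_J,1-s_J)<k^{-C_0}$ for some $J$ with $j_0\le|J|\le j_1$, is at most $k^{-2k}$.
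\end{lem}

\begin{proof}
Fix $J$. In a zero-free sequence, the terms with index outside $J$ avoid $-S_J$. There are at least $\alpha k$ of them, so the case $1-s_J<k^{-C_0}$ has probability at most $k^{-3k}$.

For the other case, reveal the terms with index in $J$ one at a time. Let $S$ be the current set of sums, and call the next term $x$ bad if $|S\cap(S+x)|>\alpha|S|$. As long as $|S|<k^{-C_0}p$, this has conditional probability at most $k^{-C_0}/\alpha$, by \eqref{lambdasum}. A term which is not bad multiplies $|S|$ by at least $2-\alpha$, so there are at most $(1+\alpha)\log_2p$ such terms. Hence at least $\alpha k$ terms are bad, and $\PP(s_J<k^{-C_0})\le2^k(k^{-C_0}/\alpha)^{\alpha k}$. Summing over $J$ proves the lemma.
\end{proof}

For an integer $H\ge3$, say that $\xi\in\zp$ is \emph{$H$-small} if
\[
\sum_{i=1}^k\big(|\xi x_i|_p/p\big)^{1/2}\le k^{1/2}H^{1/4}.
\]
Say that $\xi,\xi'$ are \emph{$H$-related} if $a\xi=a'\xi'$ for some integers $a,a'$, not both zero, with $|a|,|a'|<H$.

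\begin{lem}\label{two}
There is a constant $H_0$ such that the following event has probability at most $(2Kk)^{-k}$: all the $x_i$ are non-zero, and for some $H\in[H_0,\sqrt k]$ there are two $H$-small residues which are not $H$-related.
\end{lem}

\begin{proof}
Fix $H$ and a pair $\xi,\xi'$ which is not $H$-related. Put $\rho(x)=\max(|\xi x|_p,|\xi'x|_p)/p$ and $V(u)=\{x:\rho(x)\le u\}$. The Fej\'er kernel $F(\theta)=\sum_{|a|<H}(1-|a|/H)e^{2\pi ia\theta}$ is non-negative, and is at least $4H/\pi^2$ for $|\theta|\le1/(2H)$. The mean of $F(\xi x/p)F(\xi'x/p)$ over $x$ equals $1$. Therefore $|V(1/(2H))|\le7p/H^2<p$.

For $0<u\le1/(2H)$, the sum of $\lfloor1/(2Hu)\rfloor$ copies of $V(u)$ lies in $V(1/(2H))$. The Cauchy--Davenport theorem gives $|V(u)|-1\le28up/H$. With $\Delta=\sqrt H/k$, it follows that
\[
\frac1p\sum_{x\ne0}e^{-\sqrt{\rho(x)/\Delta}}
=\int_0^\infty e^{-v}\,\frac{|V(\Delta v^2)|-1}p\,dv
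\le\frac{56\Delta}H+e^{-1/\sqrt{2H\Delta}}\le\frac{57}{k\sqrt H},
\]
since $H\Delta\le k^{-1/4}$. If $\xi$ and $\xi'$ are both $H$-small, then $\sum_i\sqrt{\rho(x_i)/\Delta}\le2k$. By Markov's inequality this happens, with all $x_i\neq0$, with probability at most $(57e^2/(k\sqrt H))^k$. We sum over the at most $p^2\le4^k$ pairs and over $H\ge H_0$.
\end{proof}

From now on we fix a zero-free sequence outside the events of Lemmas~\ref{density} and~\ref{two}. The rest of the argument is deterministic.

\begin{lem}\label{invariant}
There is a set $S\subset\zp$ of density $s\in[k^{-C_0},1/2]$ such that
\begin{equation}\label{inv}
\sum_{i=1}^k\lambda_S(x_i)\le\Big(1+\frac\eta2\Big)\frac{kp}{k-\log_2p}
\qquad\text{and}\qquad
\sum_{i=1}^k\lambda_S(x_i)\ll s^{-\gamma}|S| .
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(t)=\int_0^t\big(1+\alpha\gamma\min(u,1-u)^{\gamma-1}\big)du$, so that $\Phi(1)\le1+2\alpha$. Take $J$ with $j_0\le|J|\le j_1$, and put $s'_J=\min(s_J,1-s_J)$.

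If $i\notin J$, then $\lambda_{S_J}(x_i)=|S_{J\cup\{i\}}|-|S_J|$. If $i\in J$, then $S_J$ and $S_J+x_i$ both contain $S_{J\setminus\{i\}}+x_i$, so $\lambda_{S_J}(x_i)\le|S_J|-|S_{J\setminus\{i\}}|$. In both cases $\lambda_{S_J}(x_i)\le s'_Jp$. Within distance $s_J'$ of $s_J$ we have $\Phi'\ge\phi_J:=1+\frac12\alpha\gamma(s'_J)^{\gamma-1}$. Hence
\[
\phi_J\,\lambda_{S_J}(x_i)\le p\,\big|\Phi(s_{J\triangle\{i\}})-\Phi(s_J)\big| .
\]
Let $\Phi_j$ be the mean of $\Phi(s_J)$ over $|J|=j$. Since $s_J$ increases with $J$, the mean of $\phi_J\sum_i\lambda_{S_J}(x_i)$ over $|J|=j$ is at most
\[
p\big((k-j)(\Phi_{j+1}-\Phi_j)+j(\Phi_j-\Phi_{j-1})\big).
\]
These quantities, for $j_0\le j\le j_1$, add up to at most $p(k+1)\Phi(1)$. So some $J$ satisfies
\[
\phi_J\sum_i\lambda_{S_J}(x_i)\le\frac{(1+2\alpha)(k+1)p}{j_1-j_0+1}\le\Big(1+\frac\eta2\Big)\frac{kp}{k-\log_2p}\ll p.
\]
We take for $S$ the smaller of $S_J$ and its complement.
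\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $S$ be given by Lemma~\ref{invariant}. The numbers
\[
\omega(\xi)=\frac1{p|S|}\Big|\sum_{y\in S}e^{2\pi i\xi y/p}\Big|^2
\]
form a probability measure on $\zp$. We have $\omega(\xi)\le s$ and
\begin{equation}\label{spectral}
\delta(x):=\frac{\lambda_S(x)}{|S|}=\sum_\xi\omega(\xi)\Big(1-\cos\frac{2\pi\xi x}p\Big).
\end{equation}
For $0<\theta\le1/2$, the terms with $n\le1/(2\theta)$ show that $\theta^{1/2}\ll\sum_{n\ge1}n^{-3/2}(1-\cos2\pi n\theta)$. Since $\delta(nx)\le\min(1,n\delta(x))$, we obtain
\[
\sum_\xi\omega(\xi)\big(|\xi x|_p/p\big)^{1/2}\ll\sum_{n\ge1}n^{-3/2}\delta(nx)\ll\delta(x)^{1/2}.
\]
We sum this over $x=x_i$. By \eqref{inv} and the Cauchy--Schwarz inequality, the result is $O(k^{1/2}s^{-\gamma/2})$. By Markov's inequality there is an integer $H$ with $H_0\le H\ll s^{-2\gamma}$ for which the $H$-small residues have $\omega$-measure at least $1-\alpha$. Note that $H\ll k^{1/4}$.

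Let $\Xi$ be the set of non-zero $H$-small residues. Then $\omega(\Xi)\ge1/4$, so $|\Xi|\ge1/(4s)$. Fix $\xi_0\in\Xi$. By Lemma~\ref{two}, every element of $\Xi$ is $H$-related to $\xi_0$, so $|\Xi|\le2H^2\ll s^{-1/2}$. We conclude that $s\gg1$, and that $H$ and $|\Xi|$ are bounded.

Let $\Xi'=\{\xi\in\Xi:\omega(\xi)\ge\alpha/|\Xi|\}$. This set is non-empty and $\omega(\Xi'\cup\{0\})\ge1-2\alpha$. Its elements have the form $a_\xi\xi_0/H!$ with bounded non-zero integers $a_\xi$. Put $d=\gcd_{\xi\in\Xi'}(a_\xi)\,\xi_0/H!$. Every element of $\Xi'$ is a bounded multiple of $d$, and $d$ is a combination of the elements of $\Xi'$ with bounded integer coefficients.

For $\xi\in\Xi'$ and $x\ne0$, let $n=\lfloor p/(2|\xi x|_p)\rfloor$. Then $\cos(2\pi\xi nx/p)\le0$, so $\omega(\xi)\le\delta(nx)\le n\delta(x)$. This gives $|\xi x|_p\ll\lambda_S(x)$. Hence $|dx|_p\ll\lambda_S(x)$, and
\begin{equation}\label{rough}
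\sum_i|dx_i|_p\ll p .
\end{equation}

It remains to find the right constant. By \eqref{spectral}, there is $c_0>0$ such that $\delta(y)\le5\alpha$ whenever $|dy|_p\le c_0p$. Let $x$ satisfy $0<|dx|_p\le c_0p$. Dividing an integer $n$ by $|dx|_p$ with remainder and using subadditivity, we get
\[
\lambda_S(d^{-1}n)\le\frac{|n|}{|dx|_p}\lambda_S(x)+5\alpha|S| .
\]
We sum over $-|S|<n\le|S|$. These integers are distinct modulo $p$, so by \eqref{lambdasum} the left sides add up to at least $|S|^2$. Since $\sum|n|=|S|^2$, we find $\lambda_S(x)\ge(1-10\alpha)|dx|_p$. The set $I_0=\{i:|dx_i|_p>c_0p\}$ is bounded by \eqref{rough}, and the first inequality in \eqref{inv} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{structure}}

Unless stated otherwise, $k$ satisfies \eqref{range} and $P,P'$ are integers.

\begin{lem}\label{signs}
Let $\E\subset\B$ be sets of integers in $[1,p/2)$. The set $(\B\setminus\E)\cup(-\E)$ is zero-free modulo $p$ if and only if $\E$ is the only subset of $\B$ whose sum is congruent to $\sigma(\E)$. Every zero-free set arises from exactly one pair $(\B,\E)$.
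\end{lem}

\begin{proof}
The signed sum of a subset $X$ of $\B$ is $\sigma(X\triangle\E)-\sigma(\E)$. This proves the first statement. The second holds because a zero-free set contains neither $0$ nor two opposite elements.
\end{proof}

We say that $\A$ \emph{comes from the triple} $(d,\B,\E)$ if $d\ne0$ and $d\cdot\A=(\B\setminus\E)\cup(-\E)$. By the lemma, given $d$ and $\B$, at most $p$ choices of $\E$ lead to a zero-free set.

\begin{lem}\label{partitions}
Let $k/2\le j\le k$.
\begin{enumerate}
\item We have $Q_k(p)\ge(cp/k)^k/k!$, and $Q_k(P)\le P^k/k!^2$ for all $P\ge1$.
\item If $(1-\eps)p\le P\le P'\le3p$, then $\log\big(Q_j(P')/Q_j(P)\big)\asymp(P'-P)k/p$.
\item If $p\le P\le2p$, then $Q_{j-1}(P)/Q_j(P)\asymp1/h$.
\item Let $p\le P\le2p$, let $\B$ be uniform in $\Omega_k(P)$ and let $1\le a\le\eps p/k$. Condition on $\B\cap[1,a-1]$, and suppose that this set has $i\le k/2$ elements. Then the probability that $a\notin\B$ is $e^{-\theta/h}$ with $\theta\asymp1$.
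\end{enumerate}
If $h\to\infty$, $P\sim p$, $j\sim k$, $i=o(k)$ and $a=o(p/k)$, then the ratio in \textup{(iii)} is asymptotic to $1/h$, and $\theta\to1$ in \textup{(iv)}.
\end{lem}

\begin{proof}
Let $f(n)$ be the number of partitions of $n$ into parts at most $j$, and let $F(n)=\sum_{m\le n}f(m)$. Then $Q_j(P)=F(n)$ with $n=P-1-j(j+1)/2$, and $n\asymp p$ in the range of (ii). Comparison with the volume of a simplex gives $F(n)\ge n^j/j!^2$. Also $Q_j(P)\le\binom{P-1}j/j!$. This proves (i).

Adding up the parts of all the partitions of $n$ gives $nf(n)=\sum_{l=1}^jl\sum_{m\ge1}f(n-lm)$. Since $f$ is non-decreasing, the term of index $l$ lies between $F(n-l)$ and $F(n-1)$. Thus $jF(n-j)\le nf(n)\le jF(n-1)$. Using the upper bound to compare $F(n-j)$ with $F(n-1)$, we get, for $n>j$,
\[
1+\frac jn\,e^{-j^2/(n-j)}\le\frac{F(n)}{F(n-1)}\le1+\frac jn .
\]
This proves (ii), also with $j-1$ in place of $j$. It also shows that the two sides of (ii) are asymptotically equal when $h\to\infty$, $j\sim k$ and $P,P'\sim p$.

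Subtracting $1$ from every element shows that $Q_j(P-j)$ members of $\Omega_j(P)$ omit $1$, and that $Q_{j-1}(P-j)$ contain it. So $Q_{j-1}(P-j)=Q_j(P)-Q_j(P-j)$, and (iii) follows. In (iv), the rest of $\B$, translated by $-(a-1)$, is uniform in $\Omega_{k-i}(P')$ for some $P'\in[P-k(a-1),P]$. The probability in question is $Q_{k-i}(P'-k+i)/Q_{k-i}(P')$, and (ii) applies.
\end{proof}

For a finite set $\B$ of positive integers, put
\[
D(\B)=\max\{n\le\sigma(\B)/2:r_\B(n)\le1\},\qquad U(\B)=|\{n\le\sigma(\B)/2:r_\B(n)=1\}| .
\]
Then $U(\B)\le D(\B)+1$. By symmetry, $r_\B(n)\ge2$ whenever $D(\B)<n<\sigma(\B)-D(\B)$. We call $\B$ \emph{rigid} if $\max\B<p/2$ and $\sum_{b\in\B}|db|_p\ge p$ for every $d\not\equiv0,\pm1\pmod p$.

\begin{prop}\label{cover}
Suppose that $k\ge C\log p$ and $p\le P\le2p$, and let $\B$ be uniform in $\Omega_k(P)$. Then
\[
\PP\big(D(\B)>t^2h\big)\le e^{-ct}\qquad(t\ge CL),
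\]
and $\B$ is rigid with probability at least $1-e^{-ck}$.
\end{prop}

We first deduce the theorem from this proposition. We write $Q_k$ for $Q_k(p)$.

\begin{proof}[Proof of Theorem~\ref{structure}]
Example~\ref{exam}\,(i) gives $Z_k(p)\ge Q_k$. Fix $\eta$ small in terms of the constants in Lemma~\ref{partitions} and Proposition~\ref{cover}. By Lemma~\ref{partitions}\,(i), we can choose $K$ so that at most $e^{-k}Q_k$ zero-free sets of size $k$ are exceptional in Proposition~\ref{mainprop}. We discard them. Let $C_*$ be a constant, large in terms of all the previous ones.

\medskip\noindent
\emph{Case 1: $k\le C_*\log p$.} Each remaining set has a dilate with $\|d\cdot\A\|<Cp$. The number of sets with such a dilate is at most
\begin{equation}\label{smallcount}
p\,2^k(Cp)^k/k!^2,
\end{equation}
which is $p^{O(1)}Q_k$. Since $hL^2\gg p$ in this case, (i) and (ii) follow.

\medskip\noindent
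\emph{Case 2: $k>C_*\log p$.} Each remaining set comes from a triple $(d,\B,\E)$ in which $\B$ has a subset $\B'$ with $k'=k-O(1)$ elements and $\sigma(\B')<(1+2\eta)p$. A given $\B'$ occurs for $p^{O(1)}$ zero-free sets.

By Lemma~\ref{partitions}, there are $O(e^{-ck}Q_k)$ choices of $\B'$ with $\sigma(\B')<(1-\eps)p$. By the same lemma and Proposition~\ref{cover}, applied with $k'$ and $t=\sqrt\eta\,k'$, there are $O(e^{C\eta k-c\sqrt\eta k}Q_k)$ choices with $D(\B')>\eta p$. The constants in these exponents do not depend on $\eta$. So, by our choice of $\eta$ and $C_*$, the two possibilities account for at most $e^{-c'k}Q_k$ zero-free sets, for some $c'>0$. We discard these too.

Now $r_{\B'}\ge2$ on the interval $(D(\B'),\sigma(\B')-D(\B'))$, whose length exceeds $p/2$. The elements of $\B\setminus\B'$ are less than $p/2$, so each of them extends this interval without leaving a gap. Hence $D(\B)\le D(\B')\le\eta p$. By Lemma~\ref{signs}, $r_\B$ cannot be at least $2$ on $p$ consecutive integers, and $r_\B(\sigma(\E))=1$. After replacing $(d,\E)$ by $(-d,\B\setminus\E)$ if necessary, we therefore have
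\begin{equation}\label{reduced}
\sigma(\B)\le p+2D(\B)\le(1+2\eta)p,\qquad\sigma(\E)\le D(\B).
\end{equation}

Let $t\ge CL$. By Lemma~\ref{partitions}\,(ii) and Proposition~\ref{cover}, the number of these triples with $t^2h<D(\B)\le(t+1)^2h$ is
\[
\ll p\,t^2h\,\exp\big(C\min(t^2/k,\eta k)-ct\big)\,Q_k\ll p\,t^2h\,e^{-ct/2}Q_k ,
\]
because $\min(t^2/k,\eta k)\le\sqrt\eta\,t$. We sum over $t,t+1,\dots$ and adjust the constants. It follows that at most $pe^{-ct}Q_k$ triples have $D(\B)>t^2h$. Taking $t=CL$, the number of the other triples is $O(phL^2e^{O(L^2/k)}Q_k)$. This proves (i).

Conversely, take any $d\ne0$, any rigid $\B\in\Omega_k(p)$, and any $\E\subset\B$ with $\sigma(\E)\le\sigma(\B)/2$ and $r_\B(\sigma(\E))=1$. Call such a triple \emph{standard}. It gives a zero-free set, by Lemma~\ref{signs}. Distinct standard triples give distinct sets. Indeed, rigidity determines $d$ up to sign, and the sign is determined because $\sigma(\E)\neq\sigma(\B\setminus\E)$. Taking $\E=\emptyset$, we get $Z_k(p)\gg pQ_k$. Together with \eqref{reduced} and the preceding paragraph, this proves (ii).

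\medskip
Finally, suppose that $k\sim\log_2p$, and fix $T\ge1$. Put $\rho=\lfloor Tp/k\rfloor$, and choose $x_1,\dots,x_k$ independently and uniformly among the integers within distance $\rho$ of $\lfloor p/k\rfloor$. A given non-empty subsequence has sum divisible by $p$ with probability at most $1/\rho$. At most $2^{0.9k}$ subsequences have length outside $[k/4,3k/4]$. For any other subsequence to have sum divisible by $p$, the sum of all but its last term must differ from its mean by at least $p/6$. By Hoeffding's inequality, the expected number of non-empty subsequences with sum divisible by $p$ is thus at most
\[
\rho^{-1}\big(2^{0.9k}+2^{k+1}e^{-k/(72T^2)}\big)=o(1).
\]
The $x_i$ are distinct modulo $p$ with probability $1-o(1)$. So $Z_k(p)\ge(Tp/k)^k/k!$ for large $p$. Since $T$ is arbitrary, comparison with $Q_k\le p^k/k!^2$ and with \eqref{smallcount} gives the last assertions of the theorem.
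\end{proof}

We record what Case 2 has shown. Put $W_k(P)=\sum_{\B\in\Omega_k(P)}U(\B)$. If $k>C_*\log p$, $t\ge CL$ and $P=p+\lfloor2t^2h\rfloor+1$, then
\begin{equation}\label{sandwich}
(p-1)W_k(p)-e^{-ck}Q_k\ \le\ Z_k(p)\ \le\ (p-1)W_k(P)+\big(pe^{-ct}+e^{-ck}\big)Q_k .
\end{equation}
The left side is in fact a lower bound for the number of standard triples.

\subsection{Proof of Proposition~\ref{cover}}

\begin{lem}\label{fill}
Let $S\subset\Z$ have density at least $s>0$ in some interval of length $w$, and let $0<c_0\le1$. Let $g_1,\dots,g_m$ be random integers such that $\PP(|g_i|=g\mid g_1,\dots,g_{i-1})\ge c_0/w$ for $1\le g<w$. Let $f$ be the largest density of $S+\{0,g_1\}+\dots+\{0,g_m\}$ in an interval of length $w$. Then $\EE(1-f)\le(1-c_0/4)^m/s$.
\end{lem}

\begin{proof}
Let $S_i$ be the sumset after $i$ steps and $f_i$ its largest density. Let $I$ be an interval where $f_i$ is attained, and put $T=S_i\cap I$. The sets $S_i+\{0,g\}$ and $S_i+\{0,-g\}$ are translates of each other. Hence $f_{i+1}\ge f_i+\Delta(g_{i+1})$, where
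\[
\Delta(g)=\frac{|(T+g)\cap(I\setminus T)|+|(T-g)\cap(I\setminus T)|}{2w}\le f_i .
\]
We have $\sum_{g=1}^{w-1}\Delta(g)=wf_i(1-f_i)/2$. The quantity $\psi_i=1/f_i-1$ decreases at the next step by at least $\Delta(g_{i+1})/(2f_i^2)$, and the conditional mean of this is at least $c_0\psi_i/4$. Since $1-f\le\psi_m$ and $\psi_0\le1/s$, the lemma follows.
\end{proof}

Reveal $\B$ by examining $a=1,2,\dots$ in turn. Once the hypotheses of Lemma~\ref{partitions}\,(iv) fail, continue artificially, selecting each further integer independently with probability $1-e^{-1/h}$. This produces an infinite sequence $b_1<b_2<\cdots$. Put $w=\lceil h\rceil$. Given the past, each gap $b_{j+1}-b_j$ takes each value in $[1,w]$ with probability $\gg1/w$. By comparison with binomial variables, for every $m\geq1$ we have
\begin{equation}\label{order}
cjh\le b_j\le Cjh\quad\text{for all }j\ge m
\end{equation}
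with probability $1-O(e^{-cm})$. Let $k_1=\lfloor c_1k\rfloor$ with $c_1$ small. If \eqref{order} holds for some $m\le k_1$, then $b_1,\dots,b_{k_1}$ are the smallest elements of $\B$. Also, for each fixed $c'\in(0,\eps)$, Lemma~\ref{partitions} gives
\begin{equation}\label{max}
\PP(\max\B\ge c'p)\le2p\,\frac{Q_{k-1}(P-\lfloor c'p\rfloor)}{Q_k(P)}\le e^{-ck}
\end{equation}
for $k\ge C\log p$, where $c$ and $C$ depend on $c'$.

\begin{proof}[Proof of Proposition~\ref{cover}]
Since $D(\B)\le p=k^2h$, we may assume $t\le k$. Let $K'$ be a large integer constant, and let $m=\lfloor c_2t\rfloor$ with $c_2$ small in terms of $K'$. In particular $2K'm<k_1$. We work on the event \eqref{order}.

Put $g_i=b_{2i}-b_{2i-1}$. Choosing one element from each of several pairs $\{b_{2i-1},b_{2i}\}$ produces a translate of the sum of the corresponding sets $\{0,g_i\}$. Apply Lemma~\ref{fill} with $S=\{0\}$ to the pairs with $m<i\le2m$. Except with probability $w^2e^{-cm}$, they produce a full interval of length $w$. Each pair with $2m<i\le K'm$ and $w/2\le g_i\le w$ lengthens this interval by $g_i$. Except with probability $O(e^{-cm})$, there are $\gg K'm$ such pairs. We then have an interval $I$ of subset sums of $\{b_j:2m<j\le2K'm\}$ with $|I|\ge2b_{2m}$.

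Every integer in $I\cap(I+b_1)$ has two representations, and this interval has length at least $b_{2m}$. We now adjoin $b_2,\dots,b_{2m}$, and then the elements of $\B$ above $b_{2K'm}$, in increasing order. An element $b$ which does not exceed the current length extends the doubly represented interval by $b$. This applies to $b_2,\dots,b_{2m}$, after which the length is $\gg m^2h$. By induction and \eqref{order}, when we reach $b_j$ with $2K'm<j\le k_1$, the length is $\gg j^2h$. This exceeds $b_j$, because $m$ is large. After $b_{k_1}$ the length is $\gg p$. By \eqref{max}, it then exceeds all the remaining elements, except with probability $e^{-ck}$.

The final interval lies in $[0,\sigma(\B)]$ and has length greater than $\sigma(\B)-\sum_{j\le2K'm}b_j$. Therefore $D(\B)\le\sum_{j\le2K'm}b_j\le t^2h$. The total probability of failure is $O(w^2e^{-cm}+e^{-ck})$. For $t\ge CL$ this gives the first assertion.

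For the second, let $2\le d<p/2$. The mean of $\sin^2(\pi dg/p)$ over $1\le g\le w$ is $\gg\min(1,dw/p)^2$, and each term is $\ll\min(1,dw/p)^2$. So a positive proportion of these $g$ satisfy $|dg|_p\gg\min(p,dh)$. Except with probability $O(pe^{-ck})$, we thus have, for all $d$,
\[
2\sum_{b\in\B}|db|_p\ge\sum_{j<k_1}|d(b_{j+1}-b_j)|_p\gg k\min(p,dh).
\]
Suppose that $\sum_{b\in\B}|db|_p<p$. Then $d\le C_1k$ for a constant $C_1$. Now use \eqref{order} with $m=\lfloor c_3k\rfloor$, where $c_3$ is so small that $2m\le k_1$ and $C_1kb_{2m}<p/2$. We get $p>dmb_m\gg dp$, so $d\le C_2$ for a constant $C_2\geq 1$. Finally, by \eqref{max} and Lemma~\ref{partitions}\,(ii), we have $\max\B<p/(2C_2)$ and $\sigma(\B)\ge(1-\eps)p$, except with probability $O(e^{-ck})$. Then $\sum_{b\in\B}|db|_p=d\sigma(\B)>p$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In this section $h\to\infty$ and $k/(\log p)^2\to\infty$, so that $L\sim\log h$ and $L^2=o(k)$. Put
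\[
\beta=\frac{\pi^2}{6hL},\qquad x_0=\frac{3hL^2}{\pi^2}=\frac L{2\beta}.
\]

\begin{prop}\label{mean}
Let $P\ge p$ with $P\sim p$, and let $\B$ be uniform in $\Omega_k(P)$. Then $\EE\,U(\B)\sim1/\beta$. The same holds if we count only those uniquely represented integers which equal $(1+o(1))x_0$ and whose representation has $(6\pi^{-2}\log2+o(1))L$ terms, for suitable functions $o(1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t=CL$ in \eqref{sandwich}. Then $P=p+o(p/k)$, so $Q_k(P)\sim Q_k(p)$ by Lemma~\ref{partitions}\,(ii). By Proposition~\ref{mean}, both sides of \eqref{sandwich} are asymptotic to $pQ_k(p)/\beta$, which is \eqref{formula}. It follows also that almost all zero-free sets come from standard triples in which $\E$ has the sum and the cardinality stated in the proposition. This gives (i)--(iii). Rigidity and (iii) show that $d$ is unique.
\end{proof}

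\subsection{Proof of Proposition~\ref{mean}}

Let $M=ChL^2$, with $C$ so large that $M\ge5x_0$ and that, by Proposition~\ref{cover}, the sets with $D(\B)>M$ contribute $o(1)$ to $\EE\,U(\B)$. We have $\sigma(\B)\ge2M$ except with probability $e^{-ck}$. So it suffices to count the integers $n\le M$ with $r_\B(n)=1$.

Let $\tau\ge L^{-1/8}$ tend to $0$ sufficiently slowly. Call a set $\A$ of positive integers \emph{regular} if
\[
\big|\,|\A\cap I|-|I|/h\,\big|\le\tau|I|/h
\]
for every interval $I\subset[1,2M]$ of length at least $h\sqrt L$.

We have $M=o(p/k)$ and $M/h=o(k)$. By Lemma~\ref{partitions}, each $a\le2M$ belongs to $\B$ with conditional probability $(1+o(1))/h$, as long as at most $4M/h$ elements have appeared. We apply Chernoff's bound to $O(L^2)$ consecutive blocks of length $\lfloor\tau h\sqrt L/8\rfloor$. This shows that $\B$ is regular except with probability $O(L^2\exp(-c\tau^3\sqrt L))=O(L^{-2})$. The irregular sets therefore contribute $O(h)=o(1/\beta)$, and we ignore them.

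Adding or deleting $O(L^{1/3})$ elements preserves regularity, with $2\tau$ in place of $\tau$. The next two lemmas hold for any $\tau\to0$, and we shall apply them to such modified sets without further comment.

Put $w=\lceil1/\beta\rceil$ and $R_\A(x)=\sum_{n\le x}r_\A(n)$. Let $x_\A$ be the least integer with $R_\A(x_\A)\ge1/\beta$.

\begin{lem}\label{front}
Uniformly for regular $\A$, we have $x_\A\sim x_0$ and
\begin{enumerate}
\item $\beta R_\A(x_\A+u/\beta)=e^u+o(1)$, uniformly for bounded $u$,
\item $\beta R_\A(x_\A-u/\beta)\ll e^{-u/2}$ for all $u\ge0$,
\item for bounded $u$, all but $o(1/\beta)$ of the subsets of $\A$ with sum at most $x_\A+u/\beta$ have $(6\pi^{-2}\log2+o(1))L$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Only the elements of $\A\cap[1,M]$ matter, and we restrict to these. For $\theta\in[1/2,2]$, select each such $a$ independently with probability $q_a=1/(1+e^{\theta\beta a})$. A subset with sum $n$ is obtained with probability $e^{-\theta\beta n}/\Pi_\theta$, where $\Pi_\theta=\prod_a(1+e^{-\theta\beta a})$. Let $X$ be the sum of the selected elements and $m_\theta=\EE X$. Put $Y=\beta(X-m_\theta)$ and $V=\EE Y^2$.

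Since $\beta h\sqrt L\to0$, regularity allows us to replace sums over $a$ by integrals. Using $\int_0^\infty\log(1+e^{-y})dy=\int_0^\infty y(1+e^y)^{-1}dy=\pi^2/12$ and $1/(\beta h)=6L/\pi^2$, we find
\[
\log\Pi_\theta\sim\frac L{2\theta},\qquad m_\theta\sim\frac{x_0}{\theta^2},\qquad\sum_aq_a\sim\frac{6\log2}{\pi^2\theta}L,\qquad V\asymp L,\qquad\sum_aq_a(\beta a)^3\ll L .
\]
Let $\varphi$ be the characteristic function of $Y$. By Lyapunov's theorem, $\varphi(v/\sqrt V)\to e^{-v^2/2}$. For fixed $T\ge1$ and $|v|\le T$, the elements $a\le1/(T\beta)$ give
\[
|\varphi(v)|\le\exp\Big(-\sum_aq_a(1-q_a)(1-\cos v\beta a)\Big)\le\exp(-c_TLv^2).
\]
Let $G$ be a continuous integrable function whose Fourier transform has compact support. By Fourier inversion and dominated convergence, $\sqrt{2\pi V}\,\EE\,G(Y)\to\int G$, and $\sqrt V\,\EE\,G(Y-y)$ is bounded uniformly in $y$. The indicator of a bounded interval lies between two such functions with arbitrarily close integrals. Hence $\sqrt{2\pi V}\,\PP(y<Y\le y')\to y'-y$ for fixed $y<y'$, and $\sqrt V\,\PP(y<Y\le y+1)\ll1$ for all $y$.

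Now $R_\A(m_\theta+u/\beta)=\Pi_\theta e^{\theta\beta m_\theta}\,\EE\big(e^{\theta Y}\mathbf 1_{Y\le u}\big)$. Put
\[
N_\theta=\frac{\Pi_\theta e^{\theta\beta m_\theta}}{\theta\sqrt{2\pi V}}=\exp\big((1+o(1))L/\theta\big).
\]
Then $R_\A(m_\theta+u/\beta)$ equals $(e^{\theta u}+o(1))N_\theta$ for bounded $u$, and it is $O(e^{\theta u}N_\theta)$ for $u\le0$. These estimates are uniform in $\theta$. Since $\log(1/\beta)\sim L$, we get $x_\A\sim x_0$. By continuity we may choose $\theta=1+o(1)$ with $m_\theta=x_\A$. The inequalities $R_\A(x_\A-1)<1/\beta\le R_\A(x_\A)$ then give $N_\theta\sim1/\beta$. This proves (i) and (ii).

By Chebyshev's inequality, the number of selected elements differs from its mean by more than $L^{4/5}$ with probability $O(L^{-3/5})$. The corresponding subsets with sum at most $x_\A+u/\beta$ number $O(N_\theta\sqrt V L^{-3/5})=o(1/\beta)$. This proves (iii).
\end{proof}

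We measure coincidences between subset sums by $\Gamma_\A(x)=\sum_{n\le x}r_\A(n)(r_\A(n)-1)$.

\begin{lem}\label{collisions}
Let $0\le\ell\ll L^{1/3}$, and let $\A$ be uniform in $\Omega_{k-\ell}(P)$. For each fixed real $u$ and all large $p$,
\[
\EE\big(\Gamma_\A(x_\A+u/\beta)\,\mathbf 1_{\A\ \mathrm{regular}}\big)\le Ce^{2u}/\beta,
\]
where $C$ does not depend on $u$.
\end{lem}

\begin{proof}
Take a regular $\A$ and an ordered pair $(I,J)$ of distinct subsets with the same sum, at most $x_\A+u/\beta$. Choose $a\in I\triangle J$ and $a'\in(a,a+w]\setminus\A$. By regularity there are at least $w/2$ choices of $a'$. Replace $a$ by $a'$ to obtain $\A',I',J'$.

The set $\A'$ is regular and belongs to $\Omega_{k-\ell}(P+w)$, and $x_{\A'}\ge x_\A$. So $I'$ and $J'$ have sums at most $x_{\A'}+u/\beta+w$. The data $(\A',I',J',a')$ determine $a$, because $\sigma(I)=\sigma(J)$, and hence they determine $(\A,I,J)$. We count each configuration with the weight $1/|I\triangle J|=1/|I'\triangle J'|$, and obtain
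\[
\frac w2\sum_\A\Gamma_\A(x_\A+u/\beta)\le\sum_{\A'}R_{\A'}(x_{\A'}+u/\beta+w)^2\ll\frac{e^{2u}}{\beta^2}\,Q_{k-\ell}(P+w).
\]
Both sums are over regular sets, and we have used Lemma~\ref{front}\,(i). Finally $Q_{k-\ell}(P+w)\ll Q_{k-\ell}(P)$, by Lemma~\ref{partitions}\,(ii).
\end{proof}

The next lemma lets us treat a few small elements of $\B$ as independent variables.

\begin{lem}\label{sprinkle}
Let $\ell\ll L^{1/3}$ and let $v$ be an integer in $[h\sqrt L,M]$. Let $\A$ be uniform in $\Omega_{k-\ell}(P)$ and $y_1,\dots,y_\ell$ uniform in $\{1,\dots,v\}$, all independent. For every regular $\B_0\in\Omega_k(P)$,
\[
\PP\big(\A\cup\{y_1,\dots,y_\ell\}=\B_0\big)=(1+o(1))^\ell/Q_k(P).
\]
\end{lem}

\begin{proof}
Put $N=|\B_0\cap[1,v]|$, so that $N\sim v/h$ and $\ell=o(N)$. The probability equals
\[
\frac{N(N-1)\cdots(N-\ell+1)}{v^\ell\,Q_{k-\ell}(P)} .
\]
By Lemma~\ref{partitions}, $Q_{k-\ell}(P)=((1+o(1))/h)^\ell Q_k(P)$.
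\end{proof}

We write $y_I=\sum_{i\in I}y_i$. We now show that unique representations are rare far above $x_\B$.

\begin{lem}\label{tail}
Let $T_j(\B)$ be the number of $n\le M$ in $(x_\B+jw,\,x_\B+(j+1)w]$ with $r_\B(n)\le1$. Uniformly for $j\ge1$,
\[
\EE\big(T_j(\B)\,\mathbf 1_{\B\ \mathrm{regular}}\big)\ll w\exp(-cj^{1/3}).
\]
\end{lem}

\begin{proof}
We may assume that $j$ exceeds a large constant and that $jw\le M$, so $j\ll L$. Apply Lemma~\ref{sprinkle} with $\ell=2\lfloor j^{1/3}\rfloor$ and $v=6w$. At the cost of a factor $e^{o(\ell)}$, we may take $\B=\A\cup\{y_1,\dots,y_\ell\}$ and restrict to the event that this is a regular set with $k$ elements. Then $\A$ is regular too.

Let $S$ be the set of subset sums of $\A$ in $(x_\A-3w,x_\A]$, and let $s$ be its density there. By Lemma~\ref{front}\,(i), the sum of $r_\A$ over this interval lies between $w/2$ and $2w$. The Cauchy--Schwarz inequality gives $1/s\ll1+\beta\Gamma_\A(x_\A)$. Let $S'=\bigcup_I(S+y_I)$, where $I$ runs over the subsets of $\{1,\dots,\ell\}$. Choose an interval $I'$ of length $3w$ for which $\mu=|I'\setminus S'|$ is least. We apply Lemma~\ref{fill}, for fixed $\A$, to the differences $y_{2i}-y_{2i-1}$, with $c_0=1/2$. Together with Lemma~\ref{collisions}, it gives
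\[
\EE\big(\mu\,\mathbf 1_{\A\ \mathrm{regular}}\big)\ll we^{-c\ell}.
\]

The interval $I'$ meets $S'$, so it lies within $O(\ell w)$ of $x_\A$. We have $x_\B\le x_\A$ and $1/\beta\le2^\ell R_\A(x_\B)$, so $x_\A=x_\B+O(\ell w)$ by Lemma~\ref{front}\,(ii). The integers $z$ such that $I'+z$ contains $(x_\B+jw,x_\B+(j+1)w]$ form an interval of length at least $2w$, and they satisfy $z=(j+O(\ell))w$. This interval lies in $[jw/2,2M]$, so it contains two elements $z,z'$ of $\A$.

At most $2R_\A(x_\A-jw/2)\ll we^{-j/4}$ subsets of $\A$ with sum at most $x_\A$ contain $z$ or $z'$. So all but $\mu+O(2^\ell we^{-j/4})$ integers of $I'$ are subset sums of $\B\setminus\{z,z'\}$. If $n-z$ and $n-z'$ are both such sums, then $r_\B(n)\ge2$. Hence $T_j(\B)\le2\mu+O(2^\ell we^{-j/4})$, and the lemma follows.
\end{proof}

\begin{lem}\label{poisson}
Fix $T>0$. For regular $\B$, let $U_T(\B)$ be the number of $n$ with $|n-x_\B|\le T/\beta$ and $r_\B(n)=1$. Put $U_T(\B)=0$ otherwise. Then
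\[
\beta\,\EE\,U_T(\B)\longrightarrow\int_{-T}^Te^{u-e^u}\,du .
\]
\end{lem}

\begin{proof}
We let $\ell\to\infty$ and put $v=\lfloor1/(\ell^2\beta)\rfloor$. We choose $\ell$ to grow so slowly that the following conditions hold: Lemma~\ref{front}\,(i) is valid for $|u|\le2\ell$ with error $o(4^{-\ell})$; Lemma~\ref{collisions} is valid for $u=T-\ell\log2$; and Lemma~\ref{sprinkle} applies, with its factor $(1+o(1))^\ell$ tending to $1$.

The laws of $\B$ and of $\A\cup\{y_1,\dots,y_\ell\}$ are then at total variation distance $o(1)$. Since $\beta U_T$ is bounded, we may identify them, and we may discard events of probability $o(1)$. Put $x'=x_\A-\ell\beta^{-1}\log2$. By Lemma~\ref{collisions} and Markov's inequality, we may assume that $\A$ is regular and that
\begin{equation}\label{fewcoll}
\Gamma_\A(x'+T/\beta)\le3^{-\ell}/\beta .
\end{equation}
Fix such an $\A$. From $2^\ell R_\A(x-\ell v)\le R_\B(x)\le2^\ell R_\A(x)$ and Lemma~\ref{front}\,(i), we get $x_\B=x'+o(1/\beta)$. So we may count instead the integers $n$ with $|n-x'|\le T/\beta$.

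For such $n$, put $\nu_n=e^{\beta(n-x')}$. By Lemma~\ref{front}\,(i), the mean of $r_\A$ on every interval of length $v$ in $[n-\ell v,n]$ is $(1+o(1))2^{-\ell}\nu_n$. Let $f=\min(r_\A,1)$, so that $0\le r_\A-f\le r_\A(r_\A-1)$. By \eqref{fewcoll} and Markov's inequality, the sum of $r_\A-f$ over $[n-\ell v,n]$ is at most $(2/5)^\ell v$ for all but $o(1/\beta)$ values of $n$. For these values,
\begin{equation}\label{flat}
\text{$f$ has mean $(1+o(1))2^{-\ell}\nu_n$ on every interval of length $v$ in $[n-\ell v,n]$.}
\end{equation}
We have $r_\B(n)=\sum_Ir_\A(n-y_I)$. Put $X_n=\sum_{I\ne\emptyset}f(n-y_I)$. Then
\[
\sum_{n\le x'+T/\beta}|r_\B(n)-X_n|\le R_\A(x'+T/\beta)+(2/3)^\ell/\beta=o(1/\beta).
\]
It therefore suffices to prove that \eqref{flat} implies $\PP(X_n=1)=\nu_ne^{-\nu_n}+o(1)$. We show that, for each fixed $j$, the $j$-th factorial moment of $X_n$ is $\nu_n^j+o(1)$.

This moment is the sum of $\EE\prod_{i=1}^jf(n-y_{I_i})$ over the tuples $(I_1,\dots,I_j)$ of distinct non-empty subsets of $\{1,\dots,\ell\}$. In $(1-o(1))2^{j\ell}$ of the tuples, each set has an element which belongs to none of the others. Choose one such element in each set and condition on the remaining variables. By \eqref{flat}, the expectation is $(1+o(1))(2^{-\ell}\nu_n)^j$. These tuples contribute $\nu_n^j+o(1)$.

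Now take any tuple, and let $\rho$ be the rank of its $j\times\ell$ incidence matrix. Choose a non-singular $\rho\times\rho$ submatrix, and condition on the variables outside its columns. The $\rho$ corresponding numbers $n-y_{I_i}$ determine the remaining $\rho$ variables. Each of these numbers lies in a fixed subinterval of $[n-\ell v,n]$ of length at most $\rho v$. By \eqref{flat}, and since $f\le1$, the expectation is $O_{j,T}(2^{-\rho\ell})$. In particular, the remaining tuples of rank $j$ contribute $o(1)$.

If $\rho<j$, then some row is a linear combination of $\rho$ independent rows. At least two of the coefficients are non-zero, because the rows are distinct non-zero vectors with entries $0$ and $1$. A linear form with two non-zero coefficients cannot take only the values $0$ and $1$ on $\{0,1\}^\rho$. So some pattern in $\{0,1\}^\rho$ does not occur among the columns of the $\rho$ independent rows. The entries of the other rows are functions of these patterns. Hence there are $O_j((2^\rho-1)^\ell)=o(2^{\rho\ell})$ tuples of rank $\rho$, and they too contribute $o(1)$.
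\end{proof}

\begin{proof}[Proof of Proposition~\ref{mean}]
Fix a large $T$. Consider the expected number of $n\le M$ with $r_\B(n)=1$, restricted to regular $\B$. By Lemma~\ref{front}\,(ii), the integers below $x_\B-T/\beta$ contribute $O(e^{-T/2}/\beta)$. By Lemma~\ref{tail}, those above $x_\B+T/\beta$ contribute $O(\exp(-cT^{1/3})/\beta)$. Lemma~\ref{poisson} gives the contribution of the others. We let $T\to\infty$ and use $\int_{-\infty}^\infty e^{u-e^u}du=1$ to obtain $\EE\,U(\B)\sim1/\beta$. The second assertion follows from $x_\B\sim x_0$ and Lemma~\ref{front}\,(iii).
\end{proof}

\section{Proof of Theorem~\ref{total}}

The pairs $\{i,n-i\}$ with $1\le i<n/2$ are disjoint, so $\PP(r_{\mathcal R}(n)\le1)\ll(n+1)(3/4)^{n/2}$. Hence $\kappa$ is finite.

Put $\Omega(P)=\bigcup_k\Omega_k(P)$ and $Q(P)=|\Omega(P)|$. By Hardy and Ramanujan \cite{HR}, the number of partitions of $n$ is $O(e^{\pi\sqrt{2n/3}})$, and the number of partitions of $n$ into distinct parts is asymptotic to $e^{\pi\sqrt{n/3}}/(4\cdot3^{1/4}n^{3/4})$. Summation gives
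\begin{equation}\label{HR}
Q(P)\sim\frac{3^{1/4}}{2\pi}\,P^{-1/4}\,e^{\pi\sqrt{P/3}} .
\end{equation}
We have to show that $Z(p)\sim\kappa pQ(p)$. Below, $P\ge p$ and $P=p+O(\log^2p)$, so that $Q(P)\sim Q(p)$.

\begin{lem}\label{sizes}
The sum of $Z_k(p)+Q_k(P)$ over all $k\notin[0.1\sqrt p,\,1.2\sqrt p]$ is $O(e^{-c\sqrt p}Q(p))$.
\end{lem}

\begin{proof}
The values $k\le2\log_2p$ contribute $e^{O(\log^2p)}$. For $2\log_2p<k<0.1\sqrt p$, Theorem~\ref{structure}\,(i) and Lemma~\ref{partitions}\,(i) bound each term by $p^{O(1)}(e^2P/k^2)^k\le e^{0.7\sqrt p}$.

For $k>1.2\sqrt p$, apply Proposition~\ref{mainprop} with $\eta=1/20$ and $K=3$. The number of exceptional sets is at most $(ep/(3k^2))^k<1$. So every zero-free set of size $k$ arises, in one of $p^{O(1)}$ ways, from a set of $k'=k-O(1)$ positive integers with sum less than $1.1p$. Subtract $1,2,\dots,k'$ from the successive elements of that set. This leaves a partition of an integer less than $0.4p$. The same reduction applies to $\Omega_k(P)$. The total is at most $p^{O(1)}e^{\pi\sqrt{0.8p/3}}$, and the lemma follows from \eqref{HR}.
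\end{proof}

For the remaining $k$ we have $h\asymp1$. We sum \eqref{sandwich} over these $k$, with $t=\log p$. By Lemma~\ref{sizes}, and since $U(\B)\le P$, it is enough to prove that $\EE\,U(\B)\to\kappa$ when $\B$ is uniform in $\Omega(P)$.

Fix $m$. By Proposition~\ref{cover} and Lemma~\ref{sizes}, the integers $n>m$ contribute $O(e^{-c\sqrt m})+o(1)$ to $\EE\,U(\B)$. The values $r_\B(n)$ with $n\le m$ depend only on $\B\cap[1,m]$, and $\sigma(\B)\ge2m$ with probability $1-o(1)$.

Let $G(x)$ be the number of sets of integers greater than $m$ with sum less than $x$. For $\E\subset\{1,\dots,m\}$, exactly $G(P-\sigma(\E))$ members of $\Omega(P)$ meet $[1,m]$ in $\E$. Since $G$ is non-decreasing,
\[
Q(P-m^2)\le2^mG(P-\sigma(\E))\le Q(P+m^2).
\]
By \eqref{HR}, the set $\B\cap[1,m]$ therefore converges in law to $\mathcal R\cap[1,m]$. Thus
\[
\EE\,U(\B)=\sum_{n=0}^m\PP\big(r_{\mathcal R}(n)=1\big)+O(e^{-c\sqrt m})+o(1).
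\]
Letting $m\to\infty$ completes the proof of Theorem~\ref{total}.\qed

\end{document}
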